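\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ramsey}{Ramsey's theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\da}{\!\downarrow}

\title{Homogeneous sets of non-PA degree can be low$_2$ but not always $\Pi^0_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{computability theory, reverse mathematics, Ramsey's theorem, weak K\"onig's lemma, PA degree, arithmetical hierarchy}
\subjclass[2020]{03B30, 03F35, 03D28, 03D80}

\begin{document}

\begin{abstract}
We find the exact arithmetical level of the solutions in Liu's theorem that $\RT^2_2$ does not imply $\WKL$. Every computable $2$-coloring of pairs has an infinite homogeneous set that is low$_2$, is not of PA degree and computes no Martin-L\"of random set. Its jump can be placed below any degree that is PA over $\mathbf 0'$. On the other hand, for each $n\geq2$ there is a computable $2$-coloring of $n$-tuples all of whose infinite $\Pi^0_n$ homogeneous sets have degree $\mathbf 0^{(n)}$. Thus the theorems of Seetapun and Liu both fail for the $\Pi^0_2$ solutions provided by Jockusch's theorem.
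\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Reverse mathematics compares theorems by the sets that are needed to solve their instances. The system $\WKL$ stands for compactness. Write $P\gg C$ if $P$ computes a path through every infinite $C$-computable binary tree, and say that $P$ is of \emph{PA degree} if $P\gg\emptyset$. A Turing ideal is a model of $\WKL$ exactly when for each of its members $C$ it has a member $P\gg C$. Such an ideal is called a \emph{Scott ideal}. For background see \cite{Sim09,DH}.

\begin{definition}
A \emph{coloring} of $n$-tuples is a function $f$ from the set $[\omega]^n$ of $n$-element subsets of $\omega$ to $\{0,1\}$. A set $H$ is \emph{homogeneous} if $f$ is constant on $[H]^n$. An infinite set $E$ is \emph{cohesive} for a sequence $B_0,B_1,\dots$ if each $B_x$ contains almost all of $E$ or almost none of it.
\end{definition}

\begin{ramsey}[\cite{Ram}]
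Every coloring of $n$-tuples has an infinite homogeneous set.
\end{ramsey}

The case $n=2$ is denoted by $\RT^2_2$. One way to measure how simple a homogeneous set can be is to bound its definition or its jump. Two optimal results of this kind are known.

\begin{theorem}[Jockusch \cite{Joc72}]\label{th-joc}
Let $n\geq2$. Every computable coloring of $n$-tuples has an infinite $\Pi^0_n$ homogeneous set, and some have no infinite $\Sigma^0_n$ homogeneous set.
\end{theorem}

\begin{theorem}[Cholak, Jockusch and Slaman \cite{CJS}]\label{th-cjs}
If $P\gg\emptyset'$, then every computable coloring of pairs has an infinite homogeneous set $H$ with $H'\leq_TP$. For some computable coloring of pairs, every infinite homogeneous set $H$ has $H'\gg\emptyset'$.
\end{theorem}

\noindent A second way is to limit what the set computes. Seetapun \cite{SS} showed that a computable coloring of pairs has an infinite homogeneous set not computing $\emptyset'$. Liu separated $\RT^2_2$ from $\WKL$ by proving much more.

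\begin{theorem}[Liu \cite{Liu12,Liu15}]\label{th-liu}
If $C$ is not of PA degree, then every $C$-computable coloring of pairs has an infinite homogeneous set $H$ such that $H\oplus C$ is not of PA degree. Every computable coloring of pairs has an infinite homogeneous set that computes no Martin-L\"of random set.
\end{theorem}

It is natural to ask whether one set can be simple in both ways. Dzhafarov and Jockusch \cite{DJ} combined low$_2$-ness with Seetapun's theorem. For stable colorings, Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp and Slaman \cite{HJKLS} found homogeneous sets strictly below $\emptyset'$. These arguments choose members of $\Pi^0_1$ classes, which is what a proof of Theorem \ref{th-liu} has to avoid. We show that Theorem \ref{th-liu} can be combined with Theorem \ref{th-cjs} at no cost.

\begin{theorem}\label{main1}
Suppose that $C$ is not of PA degree and $P\gg C'$. Then every $C$-computable coloring of pairs has an infinite homogeneous set $H$ such that $(H\oplus C)'\leq_TP$ and $H\oplus C$ is not of PA degree. If $C=\emptyset$, we may also require that $H$ compute no set of positive effective Hausdorff dimension.
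\end{theorem}

\noindent The hypothesis on $P$ is optimal by Theorem \ref{th-cjs}. Taking $C=\emptyset$ and $P'\equiv_T\emptyset''$ makes $H$ low$_2$. With Theorem \ref{th-joc} the outcome is the opposite one.

\begin{theorem}\label{main2}
For each $n\geq2$ there is a computable coloring of $n$-tuples such that every infinite $\Pi^0_n$ homogeneous set has Turing degree $\mathbf 0^{(n)}$.
\end{theorem}

\noindent The nearest earlier result we know is that of Hummel and Jockusch \cite{HJ}, who obtained $\emptyset''\leq_TH\oplus\emptyset'$ for the infinite $\Pi^0_2$ homogeneous sets $H$ of a suitable coloring of pairs. That conclusion leaves open whether $H$ itself computes $\emptyset'$.

\begin{corollary}
Among the classes $\Sigma^0_m$, $\Pi^0_m$ and $\Delta^0_m$, the least one in which every computable coloring of pairs has an infinite homogeneous set not of PA degree is $\Delta^0_3$. The same holds for homogeneous sets not computing $\emptyset'$.
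\end{corollary}

\begin{proof}
Low$_2$ sets are $\Delta^0_3$, and a set computing $\emptyset'$ is of PA degree. So $\Delta^0_3$ suffices by Theorem \ref{main1}. The coloring of Theorem \ref{main2} rules out $\Pi^0_2$. It also rules out $\Sigma^0_2$, because an infinite $\Sigma^0_2$ set has an infinite $\Delta^0_2$ subset, and such a subset cannot have degree $\mathbf 0''$.
\end{proof}

The \emph{jump ideal} of an $\omega$-model $\mathcal M$ is $\{Y: Y\leq_TX'\text{ for some }X\in\mathcal M\}$. The next corollary says that the jumps of a model of $\RT^2_2$ do not reveal whether it satisfies compactness, even in the weak form $\WWKL$.

\begin{corollary}
The jump ideals of countable $\omega$-models of $\RCA+\RT^2_2+\neg\WWKL$ are exactly the countable Scott ideals containing $\emptyset'$. In particular this theory has an $\omega$-model consisting of low$_2$ sets.
\end{corollary}

\begin{proof}
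An $\omega$-model of $\RT^2_2$ contains a cohesive set for each sequence of sets in it \cite{CJS}. For every $X$ there is an $X$-computable sequence all of whose cohesive sets $E$ satisfy $(E\oplus X)'\gg X'$ \cite{JSt}. So the jump ideal is a Scott ideal, and it contains $\emptyset'$.

Conversely, let $\mathcal S$ be a countable Scott ideal containing $\emptyset'$. We use the target $\Gamma^{\dim}$ of Lemma \ref{targets} below. Build $\emptyset=C_0\leq_TC_1\leq_T\cdots$ so that each $C_s$ avoids $\Gamma^{\dim}$ and $C_s'\in\mathcal S$. At an even step, pick $P\gg C_s'$ in $\mathcal S$ and use Theorem \ref{pairs} to add a homogeneous set for a $C_s$-computable coloring. At an odd step, pick $Y\in\mathcal S$ and use Lemma \ref{coding} to get $C_{s+1}'\equiv_TY\oplus C_s'$. Arrange that every $Y\in\mathcal S$, and every coloring computable in some $C_s$, is eventually treated. The ideal generated by the $C_s$ satisfies $\RT^2_2$ and has jump ideal $\mathcal S$. It contains no Martin-L\"of random set, so $\WWKL$ fails in it.

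By iterating the low basis theorem above $\emptyset'$, we can take $\mathcal S$ to consist of sets $Y$ with $Y'\leq_T\emptyset''$. Then all sets in the model are low$_2$.
\end{proof}

These results settle the arithmetical complexity of Liu's solutions. They sharpen his theorem and do not give a new non-implication between subsystems. The forcing with classes of covers, the crossing of several covers, and constant-bound enumerations all come from \cite{Liu12,Liu15}; see also \cite{Pat,MP}. Control of the first jump and the passage through a cohesive set come from \cite{CJS}. What we add in Theorem \ref{main1} is a way to do without the ``acceptable'' parts of \cite{Liu12}, which cannot be recognized from $C'$. We treat infinitude as one more requirement and delete the parts on which it fails. The whole tree of parts then becomes computable in one jump, and \emph{every} path through it gives a solution.

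Section \ref{sec2} fixes notation and lists the requirements. Section \ref{sec3} meets them in the simplest setting and reduces Theorem \ref{main1} to the pigeonhole principle. Section \ref{sec4} defines the conditions and extracts a solution from them, and Section \ref{sec5} constructs the next condition from a given one. Section \ref{sec6}, which can be read by itself, proves Theorem \ref{main2}.

\section{Preliminaries}\label{sec2}

We identify a binary string with the set of positions at which it is $1$. A string $\tau$ is an \emph{$X$-extension} of $\sigma$ if $\tau\succeq\sigma$ and every element of $\tau$ that is at least $|\sigma|$ lies in $X$. The notation $\Phi_e^{\sigma\oplus C}(n)\da$ includes the demand that all queries to $\sigma$ be below $|\sigma|$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $P\gg O$, then $P\geq_TO$, and $P$ computes a path through every infinite tree whose levels are finite and can be listed by $O$.
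\item[(F2)] If $P\gg O$, there is a $Q$ with $P\gg Q\gg O$ \cite{Sim77}.
\item[(F3)] If $P\gg C'$, then from indices of two $C$-computable sets, at least one of them infinite, $P$ can select an infinite one \cite{CJS}.
\item[(F4)] A set is of PA degree if and only if it computes a bounded function $g$ with $g(e)\neq\Phi_e(e)$ for all $e$. In that case it computes a $\{0,1\}$-valued one \cite{Joc89}.
\end{enumerate}

\begin{definition}
A \emph{target} is a sequence $\Gamma=(\Gamma_n)_{n\in\omega}$ with $\Gamma_n\subseteq2^n$. A \emph{$k$-enumeration} of $\Gamma$ is a sequence of sets $D_n\subseteq2^n$, given by canonical indices, such that $|D_n|\leq k$ and $D_n\cap\Gamma_n\neq\emptyset$ for all $n$. A set $C$ \emph{avoids} $\Gamma$ if it computes no $k$-enumeration of $\Gamma$ for any $k$.
\end{definition}

Let $K$ be prefix-free complexity. The following two targets are computable in $\emptyset'$:
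\[
\Gamma^{\rm PA}_n=\{\rho\in2^n:(\forall e<n)\ \rho(e)\neq\Phi_e(e)\},\qquad
\Gamma^{\dim}_n=\{\rho\in2^n:K(\rho)\geq\sqrt n\}.
\]

\begin{lemma}\label{targets}
\begin{enumerate}
\item $C$ avoids $\Gamma^{\rm PA}$ if and only if $C$ is not of PA degree.
\item $\emptyset$ avoids $\Gamma^{\dim}$. A set that avoids $\Gamma^{\dim}$ computes no set of positive effective Hausdorff dimension. Hence it computes no Martin-L\"of random set and is not of PA degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A set of PA degree computes a $1$-enumeration by (F4). Conversely, let $(D_n)$ be a $C$-computable $k$-enumeration, and fix $q$ with $2^q>k$. Given $e$, compute indices $e_0,\dots,e_{q-1}$ such that, if $\Phi_e(e)\da=v<2^q$, then $\Phi_{e_l}(e_l)$ is $1$ minus the $l$-th binary digit of $v$. Take $n$ above these indices. Each string in $D_n$ spells a number below $2^q$ at the positions $e_0,\dots,e_{q-1}$. Let $g(e)<2^q$ be a number that none of them spells. If $\Phi_e(e)\da=v<2^q$, then every string in $\Gamma^{\rm PA}_n$ spells $v$, so $g(e)\neq v$. Now apply (F4).

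(2) In a computable $k$-enumeration, every string in $D_n$ has complexity $O(\log n)$, so $D_n$ misses $\Gamma^{\dim}_n$ for large $n$. If $\liminf_nK(X\uhr n)/n>0$, then $X\uhr n\in\Gamma^{\dim}_n$ for almost all $n$. Since every $\Gamma^{\dim}_n$ is nonempty, $X$ computes a $1$-enumeration. Finally, random sets have dimension $1$, and every set of PA degree computes one.
\end{proof}

By Lemma \ref{targets}, Theorem \ref{main1} is a special case of the first of the next two theorems.

\begin{theorem}\label{pairs}
Suppose that $C$ avoids $\Gamma$ and $P\gg\Gamma\oplus C'$. Every $C$-computable coloring of pairs has an infinite homogeneous set $H$ such that $(H\oplus C)'\leq_TP$ and $H\oplus C$ avoids $\Gamma$.
\end{theorem}

\begin{theorem}\label{pigeon}
Suppose that $C$ avoids $\Gamma$, that $A$ is any set, and that $P\gg A\oplus\Gamma\oplus C'$. There is an infinite subset $G$ of $A$ or of $\overline A$ such that $(G\oplus C)'\leq_TP$ and $G\oplus C$ avoids $\Gamma$.
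\end{theorem}

Fix a target $\Gamma$ and a set $C$ that avoids it. We put all our requirements in one format. A requirement specifies when a string $\sigma$ \emph{answers} a number $n$ with a set $D\subseteq2^n$.
\begin{itemize}
\item The \emph{size requirement} $R_{3e}$: if $\sigma$ has an element $\geq e$, then it answers every $n$ with $\emptyset$.
\item The \emph{jump requirement} $R_{3e+1}$: if $\Phi_e^{\sigma\oplus C}(e)\da$, then $\sigma$ answers every $n$ with $\emptyset$.
\item The \emph{enumeration requirement} $R_{3\langle e,k\rangle+2}$: if $\Phi_e^{\sigma\oplus C}(n)$ converges to the canonical index of a set $D\subseteq2^n$ with $|D|\leq k$, then $\sigma$ answers $n$ with $D$.
\end{itemize}
There are no other answers. Answering is uniformly $C$-c.e.\ and is preserved when $\sigma$ is extended. An answer for $R_r$ has at most $r$ elements.

A set $G$ \emph{meets $R_r$ positively} if some $\sigma\prec G$ answers some $n$ with a set disjoint from $\Gamma_n$. It \emph{meets $R_r$ negatively} if some $n$ is answered by no $\sigma\prec G$. We call these the two \emph{signs}. The following is immediate from the definitions.

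\begin{fact}\label{enough}
Suppose that $G$ meets every requirement, and meets every size requirement positively. Then $G$ is infinite and $G\oplus C$ avoids $\Gamma$. Each jump requirement is met with exactly one sign, and $e\in(G\oplus C)'$ if and only if the sign for $R_{3e+1}$ is positive.
\end{fact}

\section{First step}\label{sec3}

We first meet a requirement when the future elements of $G$ may be taken freely from one infinite $C$-computable set.

\begin{lemma}\label{one}
Given $r$, a string $\sigma$ and an index of an infinite $C$-computable set $X$, the oracle $\Gamma\oplus C'$ can find an $n$ for which one of the following holds, and can say which.
\begin{enumerate}
\item Some $X$-extension $\tau$ of $\sigma$ answers $n$ for $R_r$ with a set disjoint from $\Gamma_n$. In this case the oracle also finds $\tau$.
\item No $X$-extension of $\sigma$ answers $n$ for $R_r$.
\end{enumerate}
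The second alternative does not occur for a size requirement.
\end{lemma}

\begin{proof}
For each $n$ the oracle can decide both alternatives. Suppose that both fail for every $n$. Let $D_n$ be the first answer to $n$ by an $X$-extension of $\sigma$ found in a $C$-computable search. Then $(D_n)$ is a $C$-computable $r$-enumeration of $\Gamma$, which is impossible. The last claim holds because $X$ is infinite.
\end{proof}

\begin{lemma}\label{coh}
If $Q\gg\Gamma\oplus C'$, then every uniformly $C$-computable sequence $B_0,B_1,\dots$ has a cohesive set $E$ such that $(E\oplus C)'\leq_TQ$ and $E\oplus C$ avoids $\Gamma$.
\end{lemma}

\begin{proof}
Start with the empty string $\sigma$ and $X=\omega$. At stage $r$, use (F3) to replace $X$ by an infinite one of $X\cap B_r$ and $X\setminus B_r$. Then apply Lemma \ref{one}, and replace $\sigma$ by $\tau$ if the first alternative is found. Let $E$ be the union of the strings. It meets every requirement, the size requirements positively, and it is almost contained in each $X$. The construction and the signs are $Q$-computable, so Fact \ref{enough} applies.
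\end{proof}

The same step gives a version of Friedberg's jump inversion.

\begin{lemma}\label{coding}
If $\Gamma\leq_TC'\leq_TY$, there is a $G$ such that $(G\oplus C)'\equiv_TY$ and $G\oplus C$ avoids $\Gamma$.
\end{lemma}

\begin{proof}
At stage $r$, meet $R_r$ by Lemma \ref{one} with $X=\omega$, and then append the bit $Y(r)$. The construction is $Y$-computable, so Fact \ref{enough} gives avoidance and $(G\oplus C)'\leq_TY$. The oracle $G\oplus C'$ can replay the construction and read off $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs} from Theorem \ref{pigeon}]
Let $f$ be the coloring. By (F2), choose $Q$ with $P\gg Q\gg\Gamma\oplus C'$. Apply Lemma \ref{coh} to the sets $B_x=\{y>x:f(x,y)=0\}$. Write $E=\{e_0<e_1<\cdots\}$ and $C_1=E\oplus C$. The limit $\lim_lf(e_j,e_l)$ exists for each $j$. Let $A$ be the set of $j$ for which it is $0$. Then $A\oplus\Gamma\oplus C_1'\leq_TQ$, so Theorem \ref{pigeon} applies to $C_1$, $A$ and $P$. Let $G$ be the set it provides, and let $i$ be the common value of the limits for $j\in G$.

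Using $G\oplus C_1$, choose $j_0<j_1<\cdots$ in $G$ so that $f(e_{j_a},e_{j_b})=i$ whenever $a<b$. At each step almost every element of $G$ is a legal choice. The set $H=\{e_{j_a}:a\in\omega\}$ is homogeneous, and $H\oplus C\leq_TG\oplus C_1$.
\end{proof}

For Theorem \ref{pigeon} we cannot search inside $A$, which need not be $C$-computable. As in \cite{Liu12}, we search over all ways of splitting the available numbers into two sets. When the search fails, we keep a whole $\Pi^{0,C}_1$ class of splittings and never add a member of it to the oracle.

\section{Tree forcing}\label{sec4}

Fix $A$ and $P$ as in Theorem \ref{pigeon}. Put $A_0=A$, $A_1=\overline A$ and $O=A\oplus\Gamma\oplus C'$.

\begin{definition}
A \emph{condition} is a tuple $c=(b,m,(\sigma_j^i)_{j<m,\,i<2},\mathcal P)$ such that
\begin{enumerate}
\item each \emph{stem} $\sigma^i_j$ is a string of length $b$ contained in $A_i$;
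\item $\mathcal P$ is a nonempty $\Pi^{0,C}_1$ class, given by an index, of tuples of sets $X=(X_0,\dots,X_{m-1})$ with $[b,\infty)\subseteq\bigcup_{j<m}X_j$.
\end{enumerate}
The numbers $j<m$ are the \emph{parts} of $c$, and the numbers $i<2$ are the \emph{sides}.
\end{definition}

\begin{definition}
A condition $d=(b',m',(\tau^i_l),\mathcal Q)$ \emph{extends} $c$ with \emph{parent map} $\pi:m'\to m$ if $b'\geq b$ and the following holds. For every $l<m'$ and $W\in\mathcal Q$ there is an $X\in\mathcal P$ such that, with $j=\pi(l)$, we have $W_l\cap[b',\infty)\subseteq X_j$ and $\tau^i_l$ is an $X_j$-extension of $\sigma^i_j$ for both $i<2$.
\end{definition}

Extension is transitive, with parent maps composed.

\begin{definition}
Part $j$ of $c$ \emph{forces $R_r$ positively on side $i$} if $\sigma^i_j$ answers some $n$ with a set disjoint from $\Gamma_n$. It \emph{forces $R_r$ negatively on side $i$} if there is an $n$ such that, for every $X\in\mathcal P$, no $X_j$-extension of $\sigma^i_j$ answers $n$.
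\end{definition}

In the definition of extension, every $W_l$-extension of $\tau^i_l$ is an $X_j$-extension of $\sigma_j^i$. So a part forces everything that its parent forces, on the same side and with the same sign.

\subsection{The general plan}
All the work is in the following lemma.

\begin{lemma}\label{step}
Given a condition $c$ and numbers $r^i_j$ for $j<m$ and $i<2$, the oracle $O$ can find an extension $d$ of $c$ and its parent map $\pi$. For each part $l$ of $d$ it can also find a side $i$ and a sign such that $l$ forces $R_{r^i_{\pi(l)}}$ on side $i$ with that sign. The sign is positive whenever this requirement is a size requirement.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{pigeon}]
We build an $O$-computable sequence of conditions $c_0,c_1,\dots$, and attach two counters $r^0_j,r^1_j$ to each part $j$. The condition $c_0$ has one part, empty stems, the class $\{\omega\}$ and both counters $0$. Obtain $c_{s+1}$ by applying Lemma \ref{step} to $c_s$ and its counters. A new part copies the counters of its parent and adds one to the counter of the side supplied by the lemma. By induction, each part $j$ of $c_s$ has $r^0_j+r^1_j=s$, and it forces $R_r$ on side $i$ for all $r<r^i_j$, with signs known to $O$.

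Under the parent maps, the parts of the conditions $c_s$ form a tree. Its levels are finite, nonempty and can be listed by $O$. By (F1), $P$ computes a path through it. On some side $i$, the counter is unbounded along this path. Let $G$ be the union of the stems on side $i$ along the path. Then $G\subseteq A_i$.

Every size requirement is forced positively, so the lengths of the stems are unbounded. A requirement forced positively is met positively by $G$. If a requirement is forced negatively with witness $n$, then no later stem on side $i$ of the path answers $n$. Hence no initial segment of $G$ does, and $G$ meets it negatively. Finally, $P$ computes the sign of each requirement by following the path until the counter has passed it. Fact \ref{enough} completes the proof.
\end{proof}

\section{Forcing the requirements}\label{sec5}

This section proves Lemma \ref{step}. A \emph{hitting set} for a family $\mathcal U$ of subsets of $2^n$ is a subset of $2^n$ that meets every member of $\mathcal U$.

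\subsection{Construction}
Let $k$ be the largest of the numbers $r^i_j$. On part $j$ and side $i$, the word ``answers'' will refer to $R_{r^i_j}$, so all answers have at most $k$ elements.

We work in rounds. We keep a current condition $c=(b,m,(\sigma^i_j),\mathcal P)$ and a set $U$ of unfinished parts. Every part outside $U$ already forces one of its two requirements as Lemma \ref{step} demands. At first $U$ contains all parts, and we stop if it becomes empty.

For $V\subseteq2^n$, let $\mathcal S_{n,V}$ be the class of all tuples $Z=(X,(Y^i_j)_{j\in U,\,i<2})$ such that
\begin{enumerate}
\item[(a)] $X\in\mathcal P$, and $X_j=Y^0_j\cup Y^1_j$ for each $j\in U$;
\item[(b)] if $j\in U$, $i<2$, and a $Y^i_j$-extension of $\sigma^i_j$ answers $n$ with $D$, then $D\cap V\neq\emptyset$.
\end{enumerate}
These classes are $\Pi^{0,C}_1$, uniformly in $n$ and $V$. So the family
\[
\mathcal V_n=\{V\subseteq2^n:\mathcal S_{n,V}\neq\emptyset\}
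\]
is uniformly $C$-co-c.e. Using $O$, search for an $n$ that falls under one of the two cases below. Lemma \ref{alt} will show that the search ends.

\medskip
\noindent\textbf{Case i.} $\Gamma_n\notin\mathcal V_n$.

Let $X$ be the leftmost member of $\mathcal P$. It is uniformly $C'$-computable, and we use it only to find a finite string. Put $Y^i_j=X_j\cap A_i$. This tuple satisfies (a), so it violates (b) for $V=\Gamma_n$. Therefore $O$ can find $j\in U$, $i<2$ and an $(X_j\cap A_i)$-extension $\tau$ of $\sigma^i_j$ that answers $n$ with a set disjoint from $\Gamma_n$.

Replace $\sigma^i_j$ by $\tau$, pad the other stems with zeros to length $|\tau|$, and replace $\mathcal P$ by
\[
\{W\in\mathcal P:\tau\text{ is a $W_j$-extension of }\sigma^i_j\}.
\]
This class contains $X$, so we have a condition. It extends $c$ with the identity as parent map, and its part $j$ forces $R_{r^i_j}$ positively on side $i$. Remove $j$ from $U$ and begin the next round. This case occurs at most $m$ times.

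\medskip
\noindent\textbf{Case ii.} $\mathcal V_n$ has no hitting set with at most $2mk$ elements.

A \emph{slot} is either a pair $(j,i)$ with $j\in U$ and $i<2$, or a part $j\notin U$. There are at most $2m$ slots. For $Z\in\mathcal S_{n,V}$, write $Z_{(j,i)}=Y^i_j$, and write $Z_j=X_j$ for $j\notin U$. By (a), the sets $Z_t$ cover $[b,\infty)$ as $t$ ranges over the slots.

Put $b'=\max(b,k)$. Call a slot $(j,i)$ \emph{empty} if $R_{r^i_j}$ is a size requirement. For such a slot $t$ and any $Z\in\mathcal S_{n,V}$,
\begin{equation}\label{eq-empty}
Z_t\cap[b',\infty)=\emptyset.
\end{equation}
Indeed, adding an element of $Z_t\cap[b',\infty)$ to $\sigma^i_j$ would give a string that answers $n$ with $\emptyset$, against (b).

Call a family $\mathcal U\subseteq\mathcal V_n$ \emph{wide} if it has no hitting set with at most $k$ elements. A wide family is nonempty. The parts of the new condition $d$ are the pairs $(t,\mathcal U)$ in which $t$ is a slot that is not empty and $\mathcal U$ is wide. The parent of $(t,\mathcal U)$ is the part $j$ that occurs in $t$. Its stems are those of its parent, padded with zeros to length $b'$. Each choice of one tuple $Z^V\in\mathcal S_{n,V}$ for every $V\in\mathcal V_n$ determines a tuple $W$ by
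\[
W_{(t,\mathcal U)}=\bigcap_{V\in\mathcal U}Z^V_t.
\]
Let $\mathcal Q$, the class of $d$, consist of all these tuples $W$. We check that $d$ is as required.

\begin{enumerate}
\item \emph{$\mathcal Q$ is a nonempty $\Pi^{0,C}_1$ class, and $O$ can find an index for it.} The oracle knows the finite family $\mathcal V_n$. The class $\mathcal Q$ is the image of the nonempty $\Pi^{0,C}_1$ class $\prod_{V\in\mathcal V_n}\mathcal S_{n,V}$ under a computable total map. By compactness such an image is $\Pi^{0,C}_1$, uniformly.

\item \emph{Every $W\in\mathcal Q$ covers $[b',\infty)$.} Let $x\geq b'$. For each $V\in\mathcal V_n$ choose a slot $t(V)$ with $x\in Z^V_{t(V)}$. By \eqref{eq-empty}, this slot is not empty. Let $\mathcal U_t=\{V:t(V)=t\}$. If no $\mathcal U_t$ were wide, the union of small hitting sets for these families would be a hitting set for $\mathcal V_n$ with at most $2mk$ elements. So some $\mathcal U_t$ is wide, and $x\in W_{(t,\mathcal U_t)}$. In particular $d$ has at least one part, and it is a condition.

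\item \emph{$d$ extends $c$.} Given $W$ and a part $(t,\mathcal U)$ with parent $j$, take any $V\in\mathcal U$. Let $X\in\mathcal P$ be the first component of $Z^V$. Then $W_{(t,\mathcal U)}\subseteq Z^V_t\subseteq X_j$, and the stems have gained no elements.

\item \emph{Every part of $d$ forces a requirement of its parent.} A part whose parent is outside $U$ inherits what its parent forces. Consider a part $(t,\mathcal U)$ with $t=(j,i)$. Suppose that $W\in\mathcal Q$ and that a $W_{(t,\mathcal U)}$-extension of its stem on side $i$ answers $n$ with $D$. This string is a $Z^V_t$-extension of $\sigma^i_j$ for every $V\in\mathcal U$. By (b), $D$ is a hitting set for $\mathcal U$. But $|D|\leq k$ and $\mathcal U$ is wide, a contradiction. So this part forces $R_{r^i_j}$ negatively on side $i$. Since $t$ is not empty, that requirement is not a size requirement.
\end{enumerate}
In this case the construction ends with $d$.

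\medskip
The proof of Lemma \ref{step}, and with it that of Theorem \ref{main1}, is completed by the following lemma.

\begin{lemma}\label{alt}
In each round, some $n$ falls under Case i or Case ii.
\end{lemma}

\begin{proof}
Suppose not. Then for every $n$, the family $\mathcal V_n$ contains $\Gamma_n$ and has a hitting set with at most $2mk$ elements. Using $C$, enumerate the sets $V\subseteq2^n$ that are not in $\mathcal V_n$, until the family of those that remain has a hitting set $D_n$ of at most that size. This must happen, and $\Gamma_n$ is among the sets that remain. So $(D_n)$ is a $C$-computable $2mk$-enumeration of $\Gamma$, although $C$ avoids $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec6}

We force every $\Pi^0_n$ homogeneous set to be so sparse that it computes $\emptyset^{(n)}$ by domination. A co-c.e.\ set may change very often on a finite interval, but its approximations there are nested. Forbidding all the large ones to be monochromatic therefore costs no more measure than forbidding one.

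\begin{lemma}\label{sparse}
For every set $Z$ there is a nonempty $\Pi^{0,Z}_1$ class $\mathcal K\subseteq2^\omega$ with the following property. Suppose that $H$ is an infinite $Z$-co-c.e.\ set on which some member of $\mathcal K$ is constant. Then every partial $Z$-computable function is bounded on its domain by a total $H$-computable function.
\end{lemma}

\begin{proof}
Let $\psi(\langle d,x\rangle)=\Phi^Z_d(x)$. Let $H_e$ be the complement of the $e$-th $Z$-c.e.\ set, and let $H_{e,0}\supseteq H_{e,1}\supseteq\cdots$ be its usual approximation. For $t=\langle e,y\rangle$ with $\psi(y)\da$, put
\[
F_{t,s}=H_{e,s}\cap[0,\psi(y)].
\]
Let $\mathcal N_t$ be the set of $X\in2^\omega$ that are constant on some $F_{t,s}$ with $|F_{t,s}|\geq t+3$. If $\psi(y)$ diverges, let $\mathcal N_t=\emptyset$. The sets $\mathcal N_t$ are uniformly $\Sigma^{0,Z}_1$.

Suppose that $\mathcal N_t$ is nonempty. The sets $F_{t,s}$ with at least $t+3$ elements form a chain of finite sets, which has a smallest member $F$. Then $\mathcal N_t$ is exactly the set of $X$ that are constant on $F$. Its measure is $2^{1-|F|}\leq2^{-t-2}$. Hence $\mathcal K=2^\omega\setminus\bigcup_t\mathcal N_t$ has measure at least $1/2$.

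Let $H=H_e=\{h_0<h_1<\cdots\}$, and suppose that $X\in\mathcal K$ is constant on $H$. Let $\psi(y)\da$ and $t=\langle e,y\rangle$. For large $s$ we have $F_{t,s}=H\cap[0,\psi(y)]$, and $X$ is constant on this set. Since $X\notin\mathcal N_t$, it has at most $t+2$ elements. Thus $h_{t+2}>\psi(y)$. So for each $d$, the $H$-computable function $x\mapsto h_{\langle e,\langle d,x\rangle\rangle+2}$ bounds $\Phi_d^Z$ on its domain.
\end{proof}

The next lemma is known. It combines Flood's derivation of the Ramsey-type K\"onig's lemma from $\RT^2_2$ \cite{Flo} (see also \cite{BPS}) with Jockusch's use of the limit lemma \cite{Joc72}. We include the proof.

\begin{lemma}\label{color}
Let $n\geq2$, and let $\mathcal K\subseteq2^\omega$ be a nonempty class that is $\Pi^0_1$ relative to $\emptyset^{(n-1)}$. There is a computable coloring of $n$-tuples such that, for every infinite homogeneous set $H$, some member of $\mathcal K$ is constant on $H$.
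\end{lemma}

\begin{proof}
Write $\mathcal K=[T]$ for a $\emptyset^{(n-1)}$-computable tree $T$. By the limit lemma, $T$ is the pointwise limit of a uniformly $\emptyset^{(n-2)}$-computable sequence of sets $T_s$. Among the strings of length $s$, let $\rho_s$ be the first one that maximizes the number of $\ell\leq s$ such that all its initial segments of length at most $\ell$ lie in $T_s$. Since $T$ is infinite, for each $\ell$ we have $\rho_s\uhr\ell\in T$ for almost all $s$.

Put $f_2(x,s)=\rho_s(x)$ for $x<s$. Let $H$ be infinite and homogeneous for $f_2$ with color $i$. For each $\ell$, a large $s\in H$ gives a string $\rho_s\uhr\ell\in T$ that takes the value $i$ on $H\cap[0,\ell)$. By compactness, some member of $\mathcal K$ takes the value $i$ on all of $H$.

The coloring $f_2$ is $\emptyset^{(n-2)}$-computable. Suppose that $2\leq a<n$ and that $f_a$ is a $\emptyset^{(n-a)}$-computable coloring of $a$-tuples. By the limit lemma there is a $\emptyset^{(n-a-1)}$-computable coloring $f_{a+1}$ of $(a+1)$-tuples with $f_a(\bar x)=\lim_sf_{a+1}(\bar x,s)$. Every infinite homogeneous set for $f_{a+1}$ is homogeneous for $f_a$. So $f_n$ is the required coloring.
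\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Lemma \ref{color} to the class given by Lemma \ref{sparse} for $Z=\emptyset^{(n-1)}$. Let $H$ be an infinite $\Pi^0_n$ homogeneous set. By Post's theorem $H$ is $Z$-co-c.e., so $H\leq_T\emptyset^{(n)}$ and the conclusion of Lemma \ref{sparse} holds for $H$.

We show by induction on $a\leq n$ that $\emptyset^{(a)}\leq_TH$. Assume this for some $a<n$. The running time of $\Phi_x^{\emptyset^{(a)}}(x)$ is a partial $Z$-computable function of $x$. So it is bounded on its domain by some total $g\leq_TH$. To decide whether $x\in\emptyset^{(a+1)}$, the oracle $H$ runs this computation for $g(x)$ steps. Hence $H\equiv_T\emptyset^{(n)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} L. Bienvenu, L. Patey and P. Shafer, \emph{On the logical strengths of partial solutions to mathematical problems}, Trans. London Math. Soc. 4 (2017); arXiv:1411.5874.

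\bibitem{CJS} P. Cholak, C. Jockusch and T. Slaman, \emph{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic 66 (2001), 1--55.

\bibitem{DH} R. Downey and D. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{DJ} D. Dzhafarov and C. Jockusch, \emph{Ramsey's theorem and cone avoidance}, J. Symbolic Logic 74 (2009), 557--578.

\bibitem{Flo} S. Flood, \emph{Reverse mathematics and a Ramsey-type K\"onig's lemma}, J. Symbolic Logic 77 (2012), 1272--1280.

\bibitem{HJKLS} D. Hirschfeldt, C. Jockusch, B. Kjos-Hanssen, S. Lempp and T. Slaman, \emph{The strength of some combinatorial principles related to Ramsey's theorem for pairs}, in Computational Prospects of Infinity, Part II, World Scientific, 2008, 143--161.

\bibitem{HJ} T. Hummel and C. Jockusch, \emph{Generalized cohesiveness}, J. Symbolic Logic 64 (1999), 489--516.

\bibitem{Joc72} C. Jockusch, \emph{Ramsey's theorem and recursion theory}, J. Symbolic Logic 37 (1972), 268--280.

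\bibitem{Joc89} C. Jockusch, \emph{Degrees of functions with no fixed points}, in Logic, Methodology and Philosophy of Science VIII, North-Holland, 1989, 191--201.

\bibitem{JSt} C. Jockusch and F. Stephan, \emph{A cohesive set which is not high}, Math. Logic Quart. 39 (1993), 515--530.

\bibitem{Liu12} J. Liu, \emph{$\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$}, J. Symbolic Logic 77 (2012), 609--620.

\bibitem{Liu15} L. Liu, \emph{Cone avoiding closed sets}, Trans. Amer. Math. Soc. 367 (2015), 1609--1630.

\bibitem{MP} B. Monin and L. Patey, \emph{Partition genericity and pigeonhole basis theorems}, J. Symbolic Logic 89 (2024).

\bibitem{Pat} L. Patey, \emph{The reverse mathematics of Ramsey-type theorems}, PhD thesis, 2016; arXiv:1601.04428.

\bibitem{Ram} F. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. 30 (1930), 264--286.

\bibitem{SS} D. Seetapun and T. Slaman, \emph{On the strength of Ramsey's theorem}, Notre Dame J. Formal Logic 36 (1995), 570--582.

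\bibitem{Sim77} S. Simpson, \emph{Degrees of unsolvability: a survey of results}, in Handbook of Mathematical Logic, North-Holland, 1977, 631--652.

\bibitem{Sim09} S. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
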